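\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\diag}{diag}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fc}{\mathfrak{c}}

\begin{document}

\title{Short periodic twists of $\GL(d)$ cusp forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\lambda(n)$ be the Dirichlet coefficients of a cuspidal automorphic representation of $\GL(d)$ over $\Q$, where $d\geq 3$. For a character $\chi$ to a smooth squarefree modulus $q$ we obtain a power saving in $\sum_{n\leq N}\lambda(n)\chi(n)$ as soon as $N\geq q^{(d-1)/2+\eps}$. The functional equation requires $N\geq q^{d/2+\eps}$. The character may be replaced with any product of bounded local functions, and only a factor of size $q^{1/d}$ of the modulus has to be smooth.
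\end{abstract}

\maketitle

\section{Introduction}

\subsection{Sums shorter than the square root of the conductor}
A basic question about an arithmetic function is how soon it becomes orthogonal to a given periodic function. Let $\pi$ be a unitary cuspidal automorphic representation of $\GL_d(\A_\Q)$ of conductor $\fc$, write $L(s,\pi)=\sum\lambda(n)n^{-s}$, and let $K$ be a bounded function of period $q$. By Rankin--Selberg theory,
\begin{equation}\label{sum}
\sum_{n\leq N}\lambda(n)K(n)\ll N.
\end{equation}
The functional equations of the twists of $\pi$ improve on this for $N\geq q^{d/2+\eps}$. Shorter sums are much harder: for Dirichlet characters, any reduction of the exponent $d/2$ implies a subconvex bound.

For character sums ($d=1$), Burgess \cite{Bu} reached $N\geq q^{1/4+\eps}$ when $q$ is cube-free, and Graham and Ringrose \cite{GR} reached $N\geq q^{\eps}$ when $q$ is squarefree with only small prime factors. For $d=2$, prime $q$ and general trace functions $K$, Fouvry, Kowalski and Michel \cite{FKM} obtained the range $N\geq q^{3/4+\eps}$. For $d=3$, following work of Munshi \cite{Mu2} and Holowinsky--Nelson \cite{HN} on characters, Kowalski, Lin, Michel and Sawin \cite{KLMS} obtained $N\geq q^{4/3+\eps}$. Composite moduli in small rank are treated in \cite{Mu1, Su, LM}.

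In arbitrary rank, Nelson's subconvex bound \cite{Ne} gives cancellation against $n^{it}$ from a length $t^{d/2-\kappa}$ with $\kappa\asymp d^{-4}$. There are related bounds for unitary groups and prime power conductors \cite{Mar, HuN}. We know of no published improvement of \eqref{sum} below $N=q^{d/2}$ for general $\pi$, $d\geq 4$ and squarefree $q$.

In this paper we prove a theorem of Graham--Ringrose type in every rank $d\geq3$. It lowers the exponent $d/2$ by $1/2$.

\begin{theorem}\label{thm1}
Let $d\geq 3$ and $\eps>0$. There are $\eta,\delta>0$, depending only on $d$ and $\eps$, with the following property. Suppose that the prime powers $p^k\,\|\,q$ with $p^k\leq q^{\eta}$ and $p\nmid\fc$ have product at least $q^{1/d}$. Then
\[
\sum_{n\leq N}\lambda(n)\chi(n)\ll_{\pi,\eps}N^{1-\delta}
\]
for every character $\chi$ modulo $q$ and every $N\geq q^{(d-1)/2+\eps}$.
\end{theorem}

The hypothesis holds in particular for all large squarefree $q$ with no prime factor above $q^\eta$. The proof uses nothing about $\chi$ except that it factors according to the Chinese remainder theorem, and it gives the following more general statement.

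\begin{theorem}\label{thm2}
Let $d\geq 3$ and $\eps>0$. There are $\eta,\delta>0$, depending only on $d$ and $\eps$, with the following property. Let
\[
q_0\leq N^{\frac2d-\eps},\qquad q_1\leq N^{\frac{2}{d(d-1)}-\eps},
\]
where $(q_1,\fc)=1$ and every prime power dividing $q_1$ is at most $N^\eta$. Let $K_0:\Z\to\C$ have period $q_0$, and for $p^k\,\|\,q_1$ let $K_p:\Z\to\C$ have period $p^k$. If all these functions are bounded by $1$, then
\[
\sum_{n\leq N}\lambda(n)K_0(n)\prod_{p\mid q_1}K_p(n)\ll_{\pi,\eps}N^{1-\delta}.
\]
\end{theorem}

\subsection{Remarks} ${}$

1) A bound $|K_p|\leq B$ costs only a factor $B^{\omega(q_1)}=N^{o(1)}$. Hence for smooth squarefree $q$ and $N\geq q^{(d-1)/2+\eps}$, Theorem \ref{thm2} covers all products of trace functions of bounded conductor. Examples are $\chi(f(n))e(g(n)/q)$ with $f,g\in\Z[x]$, and normalized hyper-Kloosterman sums. The proof uses no estimates for complete exponential sums and no unproved hypothesis.
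\medskip

2) Let $\chi$ in Theorem \ref{thm1} be primitive and $(q,\fc)=1$. Partial summation gives
\[
L(\sigma,\pi\otimes\chi)\ll q^{(\frac{d-1}{2}+\eps)(1-\sigma)}\log 2q\qquad(1-\delta/2\leq\sigma\leq1).
\]
Near the edge of the critical strip, this is essentially the convexity bound for an $L$-function of degree $d-1$.
\medskip

3) The method does not treat prime moduli. The saving is also small: in Theorem \ref{thm2} we obtain $\eta=\eps/(40d^2)$, and $\delta$ is exponentially small in $1/\eta$.
\medskip

4) The exponent $(d-1)/2$ has a familiar meaning. Voronoi summation turns a sum of $\lambda(n)$ over $n\asymp x$ in a progression modulo $q=x^{2/(d+1)}$ into a hyper-Kloosterman twist of length $q^{(d-1)/2}$. Thus our range ends exactly where one would begin to improve the classical level of distribution $2/(d+1)$.

\subsection{Comparison with earlier methods}
The results for $d=3$ quoted above rest on Voronoi summation, and those of \cite{Ne, Mar, HuN} on an amplified relative trace formula. We use neither, and $\pi$ is the only automorphic representation in the argument. In place of a family of representations we sum over an orthonormal basis of a space of vectors in $\pi$, as in the work of Bernstein--Reznikov \cite{BR} and Nelson--Venkatesh \cite{NV}.

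Our local vectors are Howe vectors (see \cite{Ba1}) at the finite places, and bump functions in the Kirillov model (cf.\ \cite{JN, Ne}) at the real place. Bounding a period by averaging over its approximate symmetries is an idea of Venkatesh \cite{Ve}. The cancellation finally comes from Heath-Brown's $q$-analogue of van der Corput's method \cite{HB, GR}, which we apply to operators.

\subsection{A Weyl shift in the Fourier expansion}
We sketch the proof informally. The Fourier expansion of a cusp form in $\pi$ runs over matrices $m$ of size $d-1$. The coefficient $\lambda(n)$ belongs to the integral matrices of determinant $n$ whose last $d-2$ rows extend to a basis. Putting $K_0(\det m)$ in its place, we obtain a Poincar\'e series $\Theta$ on the mirabolic subgroup. Our sum is an inner product of $\Theta$ with the cusp form, and the Cauchy--Schwarz inequality recovers \eqref{sum}.

The series $\Theta$ has a symmetry that the cusp form lacks: adding a multiple of $q_0$ to the first row of $m$ does not change $K_0(\det m)$. We use vectors of level $L$, where $L$ is a smooth multiple of $q_1$. The first row then has denominator $L^{d-1}$, so for $q_0\leq L^{d-1}$ the shift is small at the real place and acts there by a scalar phase. At the primes dividing $L$ it acts by a tensor product of operators, into which the functions $K_p$ can be absorbed. Thus $\Theta$ is nearly fixed by an explicit operator, and it remains to show that the cusp form is not.

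The inner product is an integral over lattices together with a marked primitive vector, and each lattice carries about $N/L^{d(d-1)/2}$ admissible vectors. The cusp form depends only on the lattice. As the marked vector runs through an arithmetic progression, the local operators are periodic with small periods, and repeated differencing removes them. The scalar phase survives and produces cancellation. For this we need $L^{d(d-1)/2}\leq N^{1-\eps}$, which together with $q_0\leq L^{d-1}$ gives the two conditions of Theorem \ref{thm2}.

\subsection{Plan for the paper}
After the preliminaries in \S\ref{prelim}, we choose the test vectors in \S\ref{vectors}. The Poincar\'e series and its symmetry are the subject of \S\ref{poincare}, and the average over lattice points is estimated in \S\ref{average}. Theorems \ref{thm1} and \ref{thm2} are deduced in \S\ref{final}.

\section{Preliminaries}\label{prelim}

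\subsection{Basic notation}
We put $r=d-1\geq2$ and $D=d(d-1)/2$. Vectors are rows unless stated otherwise, and the $\be_i$ are the standard basis vectors. We embed $\GL_r$ in the upper left corner of $\GL_d$ and write $U\subseteq\GL_d$, $U_r\subseteq\GL_r$ for the upper triangular unipotent groups. Let $\psi$ be the character of $\A/\Q$ with $\psi_\infty(x)=e(x)=e^{2\pi ix}$, and put $\psi(u)=\psi(\sum u_{i,i+1})$ for $u\in U$. The mirabolic subgroup $P$ consists of the matrices $b$ below:
\[
b=\begin{pmatrix}b_0&z\\0&1\end{pmatrix},\qquad n'(x):=\begin{pmatrix}1_r&0\\x&1\end{pmatrix}.
\]
Let $G=\SL_d(\R)$, let $\Gamma$ be the group of $\gamma\in\SL_d(\Z)$ with $\be_d\gamma\equiv\be_d \pmod{\fc}$, and let $\Gamma_P=\SL_d(\Z)\cap P$. For $s>0$ put $P_s=\{b\in P(\R):\det b=s^{-d}\}$. The symbol $\int db$ denotes integration against the invariant probability measure on $\Gamma_P\backslash P_s$. On the set of $g\in \Gamma_P\backslash G$ with $g_{dd}>0$ we have coordinates
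\begin{equation}\label{coord}
g=s\,b\,n'(x),\quad b\in P_s,\qquad \be_dg=s(x,1),\qquad dg=s^d\,d^\times s\,db\,dx.
\end{equation}
Haar measures on $\GL_r(\Q_p)$ and $U_r(\Q_p)$ give volume $1$ to the integral points. Implied constants may depend on $\pi$, $\eps$ and the number $A$ in \eqref{param}.

\subsection{Kirillov models}
We realize each $\pi_v$ in its $\psi_v$-Whittaker model and use the following facts.
\begin{itemize}
\item A vector $W$ is determined by its restriction to $\GL_r(\Q_v)$, called its Kirillov function, and $\int_{U_r\backslash\GL_r}W\overline{W'}$ is a $\GL_d(\Q_v)$-invariant inner product \cite{Be, Ba2}.
\item Every smooth left $(U_r,\psi)$-equivariant function on $\GL_r(\R)$ with compact support modulo $U_r(\R)$ is the Kirillov function of a smooth vector in $\pi_\infty$ (\cite{Ja}; see also \cite{Ke}).
\item The newvector $W_p^\circ$ is fixed by all $k\in\GL_d(\Z_p)$ with $\be_dk\equiv\be_d\pmod\fc$, and satisfies $W^\circ_p(\diag(p^j,1,\dots,1))=\lambda(p^j)p^{-jr/2}$ for $j\geq0$ \cite{JPSS, Mat}.
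\end{itemize}

We also need a consequence of Kostant's theory \cite{Ko}. Statements of this kind are used in \cite{Ne}.

\begin{lemma}\label{kostant}
Each $Y\in\mathfrak{gl}_d(\R)$ acts on the Kirillov functions of $\pi_\infty$ by a differential operator of order at most $d$ with smooth coefficients.
\end{lemma}

\begin{proof}
Let $\mathcal I$ be the right ideal of the enveloping algebra $\mathcal U(\mathfrak{gl}_d)$ generated by $E_{jk}-2\pi i\delta_{k,j+1}$ for $j<k$. Then $(TW)(1)=0$ for $T\in\mathcal I$. Filter the algebra by giving $E_{jk}$ the weight $j-k+1$. The graded space of $\mathcal U(\mathfrak{gl}_d)/\mathcal I$ is the polynomial ring in the $E_{jk}$ with $j\geq k$, all of positive weight.

Form the matrix with these entries on and below the diagonal, $2\pi i$ on the superdiagonal and $0$ elsewhere. For $1\leq l\leq d$ the $l$-th coefficient of its characteristic polynomial is the symbol of a central element of weight $l$. It is a nonzero multiple of $E_{d,d+1-l}$ plus a polynomial in the $E_{jk}$ with $j\leq r$ and the $E_{dk}$ with $k>d+1-l$. So these coefficients and the $E_{jk}$ with $k\leq j\leq r$ generate the ring.

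By induction on the weight, $Y$ is congruent modulo $\mathcal I$ to a sum of products of a central element and an element of $\mathcal U(\mathfrak{gl}_r)$ of order at most $d$. The centre acts by scalars, so $(YW)(1)=(T_YW)(1)$ with $T_Y\in\mathcal U(\mathfrak{gl}_r)$ of order at most $d$ and linear in $Y$. To compute $(YW)(y)$, apply this to $yYy^{-1}$ and $\pi_\infty(y)W$.
\end{proof}

\subsection{Unfolding}
For a smooth left $(U(\A),\psi)$-equivariant function $W$ on $P(\A)$, put $\Theta_W(b)=\sum_{\gamma\in U(\Q)\backslash P(\Q)}W(\gamma b)$. A cusp form with Whittaker function $W$ restricts to $\Theta_W$. Let $\Omega$ be bounded with compact support in $(0,\infty)$. Then, with the right Haar measure on $P(\A)$,
\begin{equation}\label{unfold}
\int_{P(\Q)\backslash P(\A)}\Theta_W\overline{\Theta_{W'}}\,\Omega(|\det|)=c\int_{U_r(\A)\backslash\GL_r(\A)}W\overline{W'}\,\Omega(|\det|)
\end{equation}
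for a constant $c>0$. Here each of $W,W'$ either comes from a cusp form, or has compact support modulo $U(\A)$ once $|\det|$ is confined to a compact set. This is the unfolding of \cite[\S4]{JS}, combined with the fact that $\Theta_W$ has Whittaker coefficient $W$ \cite[\S6]{CPS}. For a right $P(\widehat\Z)$-invariant integrand, the integral on the left is a constant multiple of $\iint db\,d^\times s$, with $|\det|=s^{-d}$.

\section{The test vectors}\label{vectors}

\subsection{Set-up}
Fix $A\geq1$. Let $J$ be large, and let $X\geq1$ and $L,q_0\in\mathbb N$ satisfy
\begin{equation}\label{param}
L^DJ^{5d^2}\leq X\leq J^A,\qquad q_0\leq L^r,\qquad (L,\fc)=1,\qquad p^k\mid L\Rightarrow p^k\leq J^{1/4}.
\end{equation}
Let $K_0$ have period $q_0$, let $K_p$ have period $p^k$ for $p^k\,\|\,L$, and suppose all are bounded by $1$. We write $K_L=\prod_{p\mid L}K_p$ and $K=K_0K_L$. Our aim is the following estimate.

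\begin{prop}\label{main}
There is $\delta_0=\delta_0(A)>0$ such that for every interval $I\subseteq[X,2X]$,
\[
\sum_{n\in I,\ (n,L)=1}\overline{\lambda(n)}K(n)\ll XJ^{-\delta_0}.
\]
\end{prop}

We define $S$ and $\theta$ by
\begin{equation}\label{Stheta}
S^d=X/L^D,\qquad \theta^rS^d=J^{2d}.
\end{equation}
Then $S\geq J^{5d}$, so $\theta\leq J^2/S\leq J^{-4d-1}$.

\subsection{The primes dividing $L$}
For a ring $R$, let $\cM(R)$ be the set of $r\times r$ matrices whose last $r-1$ rows extend to a basis of $R^r$. The group $U_r(R)$ acts freely on it from the left. Let $\cW$ be the space of functions $F$ on $\cM(\Z/L)$ with
\[
F(um)=e\Big(-\frac1L\sum_iu_{i,i+1}\Big)F(m),\qquad \|F\|^2:=\frac1{|\GL_r(\Z/L)|}\sum_m|F(m)|^2.
\]
The group $P(\Z/L)$ acts unitarily by $(bF)(m)=e(-\be_rmz/L)F(mb_0)$. Let $\cW^\times$ be the subspace of functions supported on $\GL_r(\Z/L)$, put $\Delta=\dim\cW^\times$, and let $\cB^\times\subseteq\cB$ be orthonormal bases of $\cW^\times\subseteq\cW$. Then
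\begin{equation}\label{bergman}
\sum_{F\in\cB}|F(m)|^2=\frac{|\GL_r(\Z/L)|}{|U_r(\Z/L)|}=\Delta\qquad(m\in\cM(\Z/L)).
\end{equation}

For $p\mid L$ let $\cV_p\subseteq\pi_p$ be the space of vectors fixed by the principal congruence subgroup of level $L$. Then $\cV=\bigotimes_{p\mid L}\cV_p$ carries a unitary representation $\varrho$ of $\GL_d(\Z/L)$. Put
\[
t=\diag(L^{-r},\dots,L^{-1})\in\GL_r(\Q),
\]
so that $\psi(tut^{-1})=\psi(L^{-1}\sum u_{i,i+1})$ for $u\in U$.

\begin{lemma}\label{howe}
There are a constant $c_L>0$ and a $P(\Z/L)$-equivariant isometric embedding $\iota:\cW^\times\to\cV$, a tensor product over $p\mid L$, such that the Kirillov function of $\iota F$ is
\[
utk\mapsto c_L\psi(u)F(k)\qquad\Big(u\in\prod_{p\mid L}U_r(\Q_p),\ k\in\prod_{p\mid L}\GL_r(\Z_p)\Big)
\]
and vanishes elsewhere. Moreover $\dim\cV\leq X^{o(1)}\Delta$.
\end{lemma}

\begin{proof}
We work at one prime $p\mid L$. Being generic and unramified, $\pi_p$ is an unramified principal series. So $\cV_p$ is the space of functions on the flag variety over $\Z_p/L$, and $\dim\cV_p$ is at most $O_d(1)$ times the $p$-factor of $\Delta$. This gives the last assertion.

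The open cell is a free $U(\Z_p/L)$-orbit. Hence some $0\neq W\in\cV_p$ transforms under $u\in U(\Z_p)$ by $\psi_p(tut^{-1})$. We claim that $W(tm)\neq0$ with $m\in\GL_r(\Q_p)$ forces $m\in U_r(\Q_p)k$ for some $k\equiv1\pmod L$.

Suppose inductively that the rows $i+1,\dots,d$ of $m\in\GL_d(\Q_p)$ are standard basis vectors; this holds for $i=r$. For a column $z$ with entries in $\Z_p$ supported in the first $i$ coordinates we have
\[
m(1+z\be_{i+1})=(1+mz\be_{i+1})m.
\]
Thus $\psi_p(\be_imz/L)=\psi_p(z_i/L)$ for all such $z$, that is, $(m_{i1},\dots,m_{ii})\equiv(0,\dots,0,1)\pmod{L\Z_p}$. We may therefore turn the $i$-th row into $\be_i$ by multiplying $m$ on the right by an element of $\GL_i(\Z_p)$ congruent to $1$ modulo $L$, and on the left by an element of $U_r(\Q_p)$. This proves the claim.

So the Kirillov function of $W$ has the stated shape, with $F\neq0$ supported on $U_r(\Z_p/L)$. The translates of this $F$ under $\GL_r(\Z_p/L)$ span the $p$-factor of $\cW^\times$, which shows that $\iota$ takes values in $\cV$. Equivariance is clear from the formula, and $\iota$ is isometric for a suitable $c_L$.
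\end{proof}

\subsection{The real place}
We identify the lower triangular $r\times r$ matrices with $\R^D$. For $\xi\in C_c^\infty((-\frac12,\frac12)^D)$ let $f_\xi$ be the Kirillov function
\[
f_\xi(uy)=\psi(u)\,J^D\xi\big(J^2(y-1)\big)\,e(J^4\log y_{11})\qquad(u\in U_r(\R),\ y\text{ lower triangular}),
\]
extended by zero to all real $r\times r$ matrices. Then $\|f_\xi\|\asymp\|\xi\|_2$. We fix $\xi_0\neq0$ supported in $(-\frac18,\frac18)^D$ and put $f=f_{\xi_0}$. By Lemma \ref{kostant}, $\|Yf\|\ll J^{4d}$ for bounded $Y$, and so
\begin{equation}\label{invariant}
\|\pi_\infty(n'(x))f-f\|\ll J^{-1}\qquad(|x|_\infty\leq\theta).
\end{equation}
For $\mathbf h\in\R^r$ put $f^{\mathbf h}(y)=f(y+\be_1^\top\mathbf h)$; this adds $\mathbf h$ to the first row of $y$. Since $u\be_1^\top=\be_1^\top$, the function $f^{\mathbf h}$ is again $(U_r,\psi)$-equivariant.

\begin{lemma}\label{translate}
If $|\mathbf h|\ll J^{-3}$, then $f^{\mathbf h}=e(J^4\mathbf h_1)f+f_\xi$, where $\xi$ is supported in $(-\frac14,\frac14)^D$ and $\|\xi\|_{C^D}\ll J^{-1}$.
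\end{lemma}

\begin{proof}
Let $y$ be lower triangular and close to $1$, and put $(c_1,\dots,c_r)=\mathbf hy^{-1}$. Then
\[
y+\be_1^\top\mathbf h=u\,\diag(1+c_1,1,\dots,1)\,y,
\]
where $u\in U_r$ differs from the identity only in its first row $(1,c_2,\dots,c_r)$. Applied to $-\mathbf h$, this locates the support of $f^{\mathbf h}$. It also shows that $f^{\mathbf h}(y)$ arises from $f(y)$ by shifting one argument of $\xi_0$ by $J^2c_1y_{11}$ and multiplying by $e(c_2+J^4\log(1+c_1))$. As functions of $J^2(y-1)\in(-\frac12,\frac12)^D$, the quantities
\[
J^2c_1y_{11},\qquad c_2,\qquad J^4\big(\log(1+c_1)-\mathbf h_1\big)
\]
are $O(J^{-1})$ together with their derivatives.
\end{proof}

\subsection{The mass of the cusp forms}
For a smooth $f'\in\pi_\infty$ and $v\in\cV$, let $\varphi_{f',v}\in\pi$ have Whittaker function $f'\otimes v\otimes\bigotimes_{p\nmid L}W_p^\circ$. Define $\Phi:G\to\cV$ by $\varphi_{f,v}(g)=\langle v,\Phi(g)\rangle$. Then
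\begin{equation}\label{automorphy}
\Phi(\gamma g)=\varrho(\gamma)\Phi(g)\qquad(\gamma\in\Gamma).
\end{equation}
With $v$ running over an orthonormal basis of $\cV$, put
\[
\cK_{f'}(g)=\sum_v\int_{\GL_d(\widehat\Z)}|\varphi_{f',v}(gk)|^2\,dk.
\]
This is left $\SL_d(\Z)$-invariant, and $\sum_v|\varphi_{f',v}(g)|^2\ll\cK_{f'}(g)$. In particular $\|\Phi\|^2\ll\cK_f$.

\begin{lemma}\label{mass}
We have $\sum_{n\leq Z}|\lambda(n)|^2\ll Z$. Moreover, uniformly in $f'$, $Z>0$ and $a\in G$,
\begin{gather}
\int_Z^{2Z}\!\!\int\cK_{f'}(b)\,db\,d^\times s\ll\|f'\|^2\dim\cV,\label{mass1}\\
\int_{\SL_d(\Z)\backslash G}\cK_f(g)\,\#\{w\in\Z^d\text{ primitive}:|wga|\leq Z\}\,dg\ll Z^d\dim\cV.\label{mass2}
\end{gather}
\end{lemma}

\begin{proof}
The $k$-integral is a fixed finite average over elements $k\in\prod_{p\mid\fc}\GL_d(\Z_p)$. For such $k$ and $n\in\Q_{>0}$, let $\mu(n)$ be the integral of $\prod_p|W_p^\circ(yk)|^2$ over the $y\in U_r(\A_{\rm fin})\backslash\GL_r(\A_{\rm fin})$ with $|\det y|=1/n$.

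Apply \eqref{unfold} to a fixed cusp form with this finite part. Since cusp forms are bounded, we get $\sum_{Z\leq n\leq2Z}\mu(n)\ll1$ for all $Z>0$. For $k=1$ we have $\mu(n)\geq|\lambda(n)|^2/n$, which gives the first claim.

Again by \eqref{unfold}, the contribution of $k$ to \eqref{mass1} is
\[
\ll\sum_v\int|(f'\otimes v)(y)|^2\sum_{n\asymp Z^d|\det y|}\mu(n)\,dy\ll\|f'\|^2\dim\cV,
\]
where $y$ runs over $U_r\backslash\GL_r$ at the places dividing $L\infty$.

For \eqref{mass2}, substitute $g\mapsto ga^{-1}$, unfold to $\Gamma_P\backslash G$ and write $g=sb\kappa$ with $\kappa\in{\rm SO}(d)$. Then apply \eqref{mass1} with $f'=\pi_\infty(\kappa a^{-1})f$ to dyadic ranges of $s\leq Z$.
\end{proof}

By Minkowski's theorem, \eqref{mass2} with $Z$ a large constant implies
\begin{equation}\label{mass3}
\int_{\Gamma\backslash G}\|\Phi(g)\|^2\,dg\ll\dim\cV.
\end{equation}

\section{A Poincar\'e series}\label{poincare}

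\subsection{Two inner products}
Let $K':\Z\to\C$ be bounded by $1$, let $f'=f_\xi$ and let $F\in\cW$. For $b\in P(\R)$ with $\det b>0$ define
\[
\Theta_{K',f'}(b;F)=\frac{c_L}{X^{r/2}}\sum_{m\in U_r(\Z)\backslash\cM(\Z)}K'(\det m)\,F(m)\,e\Big(\frac{\be_rmz}{L}\Big)f'(tmb_0).
\]
Only $\det m>0$ contributes.

\begin{lemma}\label{inner}
We have
\begin{equation}\label{inner1}
\sum_{F\in\cB}\int_S^{2S}\!\!\int|\Theta_{K',f_\xi}(b;F)|^2\,db\,d^\times s\ll\Delta\|\xi\|_2^2.
\end{equation}
For every interval $I\subseteq[X,2X]$ we have
\begin{equation}\label{inner2}
\frac\Delta X\Big|\sum_{\substack{n\in I\\(n,L)=1}}\overline{\lambda(n)}K(n)\Big|\ll\frac\Delta J+\int_S^{2S}\!\!\int\Big|\sum_{F\in\cB^\times}\Theta_{K,f}(b;F)\overline{\varphi_{f,\iota F}(b)}\Big|\,db\,d^\times s.
\end{equation}
\end{lemma}

\begin{proof}
The series $\Theta_{K',f'}(\cdot\,;F)$ is the restriction of $\Theta_W$, where $W$ has real component $f'$ and finite component
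\[
utm\mapsto c_LX^{-r/2}\psi(u)K'(|\det m|^{-1})F(m)\qquad\big(u\in U(\A_{\rm fin}),\ m\in\cM(\widehat\Z)\cap\GL_r(\A_{\rm fin})\big),
\]
extended by zero. Right translation by $P(\widehat\Z)$ corresponds to the unitary action on $F$. After summing over a basis, we may therefore use \eqref{unfold} to compute integrals against $db\,d^\times s$.

The matrices $m$ with $|\det m|=1/n$ form the set $U_r(\widehat\Z)\diag(n,1,\dots,1)\GL_r(\widehat\Z)$. The corresponding points $tm$ have measure $c_L^{-2}n^{r-1}$ in $U_r\backslash\GL_r(\A_{\rm fin})$. If the real component is $y$, then $(s/S)^d=n/(X\det y)$. By \eqref{bergman}, the left side of \eqref{inner1} is thus
\[
\ll\Delta\|f_\xi\|^2X^{-r}\sum_{n\asymp X}n^{r-1}\ll\Delta\|\xi\|_2^2.
\]
In the same way, Lemma \ref{howe} and the formula for $W_p^\circ$ give
\begin{multline*}
\sum_{F\in\cB^\times}\iint\Omega\Big(\frac{s^d}{S^d}\Big)\Theta_{K,f}(b;F)\overline{\varphi_{f,\iota F}(b)}\,db\,d^\times s\\
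=c'\,\frac\Delta X\sum_{(n,L)=1}\overline{\lambda(n)}K(n)\Big(\frac nX\Big)^{\frac r2-1}\int|f(y)|^2\,\Omega\Big(\frac n{X\det y}\Big)dy
\end{multline*}
with a fixed $c'>0$. Take $\Omega(x)=x^{1-r/2}\mathbf 1_I(Xx)$. On the support of $f$ we have $\det y=1+O(J^{-2})$. Hence the weight attached to $n$ is $\|f\|^2\mathbf 1_I(n)(1+O(J^{-2}))$, except within $O(XJ^{-2})$ of the endpoints of $I$, where it is $O(1)$. The bound \eqref{inner2} follows by Cauchy--Schwarz and Lemma \ref{mass}.
\end{proof}

\subsection{The shift}
Fix $\xi_1\in C_c^\infty((-\frac12,\frac12)^D)$ equal to $1$ on $(-\frac14,\frac14)^D$. For $\nu\in\Z^D$ let $f_\nu$ be the function $f_\xi$ with $\xi(y)=\xi_1(y)e(\nu\cdot y)$, and define $\cN\geq0$ by
\[
\cN(b)^2=\sum_{\nu\in\Z^D}(1+|\nu|)^{-2D}\sum_{F\in\cB}|\Theta_{K_0,f_\nu}(b;F)|^2.
\]
This is left $\Gamma_P$-invariant, and by \eqref{inner1},
\begin{equation}\label{Nbound}
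\int_S^{2S}\!\!\int\cN(b)^2\,db\,d^\times s\ll\Delta.
\end{equation}
If $\xi$ is supported in $(-\frac14,\frac14)^D$, then expanding $\xi$ in a Fourier series gives
\begin{equation}\label{pointwise}
\Theta_{K_0,f_\xi}(b;F)\ll\cN(b)\,\|F\|\,\|\xi\|_{C^D}\qquad(F\in\cW).
\end{equation}

Since $J^3\theta q_0L^{-r}\leq1$, we can choose a multiple $Q$ of $q_0$ with
\[
\tau_0:=J^3\theta QL^{-r}\in[J^{1/4},2J^{1/4}].
\]
Put $H=\lfloor J^{1/4}\rfloor$. For $h_0\in\Z^r$ define a unitary operator on $\cW$ by
\[
(T_{h_0}F)(m)=F(m+Q\,\be_1^\top h_0).
\]

\begin{lemma}\label{shift}
Suppose that $|h_0b_0|\ll\theta/J$, and put $\vartheta=\tau_0J\theta^{-1}(h_0b_0)_1$. Then for all $F\in\cW$,
\[
\Theta_{K_0,f}(b;F)\ll\cN(b)\Big(\Big\|\frac1H\sum_{\ell=1}^He(\ell\vartheta)T_{h_0}^\ell F\Big\|+\frac{\|F\|}J\Big).
\]
\end{lemma}

\begin{proof}
The map $m\mapsto m+\ell Q\be_1^\top h_0$ permutes $U_r(\Z)\backslash\cM(\Z)$. It preserves $\det m$ modulo $q_0$, and it preserves the last row of $m$ because $r\geq2$. Therefore
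\[
\Theta_{K_0,f}(b;F)=\Theta_{K_0,f^{\mathbf h}}(b;T_{h_0}^\ell F),\qquad\mathbf h=\ell QL^{-r}h_0b_0.
\]
For $\ell\leq H$ we have $|\mathbf h|\ll H\tau_0J^{-4}\ll J^{-3}$ and $J^4\mathbf h_1=\ell\vartheta$. By Lemma \ref{translate} and \eqref{pointwise}, the right side equals
\[
\Theta_{K_0,f}\big(b;e(\ell\vartheta)T_{h_0}^\ell F\big)+O\big(\cN(b)\|F\|/J\big).
\]
Average over $\ell$ and apply \eqref{pointwise} once more.
\end{proof}

\section{An average over lattice points}\label{average}

\subsection{Differencing for operators}
The next lemma is the source of all cancellation. The values of each $A_i$ need not commute with one another.

\begin{lemma}\label{vdc}
Fix an integer $M\geq0$ and $0<\beta\leq1/2$. For $1\leq i\leq M$ let $A_i(j)$, $j\in\Z$, be operators of norm at most $1$ on a Hilbert space $\mathcal H_i$, periodic in $j$ with period $L_i\leq J^{1/2}$. Let $\phi$ be a smooth real function on an interval $\mathcal J$ of length $O(J)$ with
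\[
|\phi^{(k)}|\asymp\tau J^{-k}\quad(1\leq k\leq M+2),\qquad J^{(M+1)\beta}\ll\tau\ll J^{1/2}.
\]
Then
\[
\Big\|\sum_{j\in\mathcal J}e(\phi(j))\,A_1(j)\otimes\dots\otimes A_M(j)\Big\|\ll J^{1-\beta2^{-M}}.
\]
\end{lemma}

\begin{proof}
For $M=0$ the Kusmin--Landau inequality \cite[Corollary 8.11]{IK} bounds the sum by $O(J/\tau)$.

Let $M\geq1$ and call the sum $\Sigma$. Put $R=\lfloor J/L_M\rfloor$ and
\[
B(j)=\mathbf 1_{\mathcal J}(j)e(\phi(j))A_1(j)\otimes\dots\otimes A_{M-1}(j)\otimes1.
\]
For a unit vector $v$, periodicity gives
\[
R\,\Sigma v=\sum_j\big(1\otimes A_M(j)\big)\sum_{k=1}^RB(j+kL_M)v,
\]
and only $O(J)$ values of $j$ contribute. We discard $A_M(j)$ by the triangle inequality and then apply Cauchy--Schwarz:
\[
\|\Sigma v\|^2\ll\frac J{R^2}\sum_j\Big\|\sum_{k=1}^RB(j+kL_M)v\Big\|^2\leq\frac JR\sum_{|k|<R}\Big\|\sum_jB(j)^*B(j+kL_M)\Big\|.
\]
The terms $|k|\leq RJ^{-\beta}$ contribute $O(J^{2-\beta})$. For the others put $y=kL_M$. The inner sum is then of the original form with $M-1$ factors $A_i(j)^*A_i(j+y)$ and phase $\phi(j+y)-\phi(j)$ on $\mathcal J\cap(\mathcal J-y)$. By the mean value theorem, this phase satisfies the hypothesis with $\tau|y|/J\gg J^{M\beta}$ in place of $\tau$. By induction, $\|\Sigma v\|^2\ll J^{2-\beta2^{1-M}}$.
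\end{proof}

\subsection{The main estimate}
Let $K_L$ also denote multiplication by $K_L(\det m)$ on $\cW$. For $g=sbn'(x)$ as in \eqref{coord}, the definitions give
\begin{equation}\label{rewrite}
\sum_{F\in\cB^\times}\Theta_{K,f}(b;F)\overline{\varphi_{f,\iota F}(g)}=\Theta_{K_0,f}\big(b;K_L\iota^*\Phi(g)\big).
\end{equation}
Write the absolute value of \eqref{rewrite} as $\cN(b)E(g)$, with $E(g)=0$ if $\cN(b)=0$. The function $E$ is left $\Gamma_P$-invariant, and $E(g)\ll\|\Phi(g)\|$ by \eqref{pointwise}. Consider the convex set
\[
\cR=\{s(x,1):S\leq s\leq2S,\ |x|_\infty\leq\theta\}\subseteq\R^d.
\]

\begin{prop}\label{Ebound}
There is $\delta_1=\delta_1(A)>0$ such that
\[
\int_{\Gamma_P\backslash G}\mathbf 1_\cR(\be_dg)\,E(g)^2\,dg\ll J^{2d-\delta_1}\dim\cV.
\]
\end{prop}

\begin{proof}
The integral equals $\int_{\Gamma\backslash G}\mathcal E(g)\,dg$, where
\[
\mathcal E(g)=\sum_{\gamma\in\Gamma_P\backslash\Gamma}\mathbf 1_\cR(\be_d\gamma g)E(\gamma g)^2.
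\]
A coset $\Gamma_P\gamma$ is determined by the vector $w=\be_d\gamma$. By \eqref{Stheta}, the matrix
\[
a=\frac{J^2}{S}\diag(\theta^{-1},\dots,\theta^{-1},1)
\]
lies in $G$, and $\cR a\subseteq[-2J^2,2J^2]^d$. Let $\rho_1\leq\dots\leq\rho_d$ be the successive minima of $\Z^dga$, so that $\rho_1\cdots\rho_d\asymp1$.

\medskip
\textbf{Step 1: lattices with a short vector.} The number of terms in $\mathcal E(g)$ is
\[
\ll\prod_i(1+J^2/\rho_i)\ll J^{2d}+(J^2/\rho_1)^r.
\]
By \eqref{mass2} and a dyadic decomposition $\rho_1\asymp Z$, the $g$ with $\rho_1\leq J^{-1/(2r)}$ contribute
\[
\ll\dim\cV\sum_{Z\ll J^{-1/(2r)}}Z^d\big(J^{2d}+J^{2r}Z^{-r}\big)\ll J^{2d-1/2}\dim\cV.
\]
From now on we fix $g$ with $\rho_1>J^{-1/(2r)}$, so that $\rho_d\ll J^{1/2}$. In view of \eqref{mass3} it suffices to prove
\begin{equation}\label{goal}
\mathcal E(g)\ll J^{2d-\delta_1}\|\Phi(g)\|^2.
\end{equation}

\medskip
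\textbf{Step 2: the choice of the shift.} The lattice $\Z^dga$ has covering radius $O(J^{1/2})$. So there are $h,k\in\Z^d$ with
\begin{equation}\label{hk}
hga=J\be_1+O(J^{1/2}),\qquad kga=J\be_d+O(J^{1/2}).
\end{equation}
Write $hg=(h',h'')\in\R^r\times\R$. Then
\[
h'=\theta SJ^{-1}\big(\be_1+O(J^{-1/2})\big),\qquad h''\ll SJ^{-3/2}.
\]
For $w\in\R^d$ with $wg=s(x,1)\in\cR$ put
\[
\vartheta(w)=\frac{\tau_0J}{\theta s}\,(h'_1-h''x_1).
\]

Suppose that $\gamma\in\Gamma$ has last row $w$, and write $\gamma g=sbn'(x)$. Let $h_0\in\Z^r$ consist of the first $r$ entries of $h\gamma^{-1}$. From $hg\,n'(-x)=s\,h\gamma^{-1}b$ we find
\[
h_0b_0=s^{-1}(h'-h''x)\ll\theta/J.
\]
Thus Lemma \ref{shift} applies with $\vartheta=\vartheta(w)$. Put $B_\gamma=K_L\iota^*\varrho(\gamma):\cV\to\cW$. By \eqref{automorphy},
\begin{equation}\label{EQ}
E(\gamma g)^2\ll\mathcal Q(w)+\frac{\|\Phi(g)\|^2}{J^2},\qquad\mathcal Q(w):=\Big\|\frac1H\sum_{\ell=1}^He(\ell\vartheta(w))T_{h_0}^\ell B_\gamma\Phi(g)\Big\|^2.
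\end{equation}

\medskip
\textbf{Step 3: periodicity.} Opening the square, we have
\begin{equation}\label{open}
\mathcal Q(w)=\frac1{H^2}\sum_{\ell,\ell'\leq H}e\big((\ell-\ell')\vartheta(w)\big)\big\langle A_{\ell-\ell'}(w)\Phi(g),\Phi(g)\big\rangle,\qquad A_\ell(w):=B_\gamma^*T_{h_0}^\ell B_\gamma.
\end{equation}
The operator $A_\ell(w)$ makes sense for any $\gamma\in\SL_d(\Z/L)$, and it depends only on the last row $w$ of $\gamma$. Indeed, replace $\gamma$ by $b\gamma$ with $b\in P(\Z/L)$ and $\det b_0=1$. Then $B_\gamma$ becomes $bB_\gamma$ and $h_0$ becomes $h_0b_0^{-1}$, while
\[
T_{h_0b_0^{-1}}\,b=b\,T_{h_0}.
\]

All of $K_L$, $\iota$, $\varrho$ and $T_{h_0}$ are tensor products over $p\mid L$. Hence $A_\ell(w)=\bigotimes_{p\mid L}A_{\ell,p}(w)$, where $\|A_{\ell,p}(w)\|\leq1$ and $A_{\ell,p}(w)$ depends only on $w$ modulo the $p$-part of $L$. We set $A_{\ell,p}(w)=0$ if $w\equiv0\pmod p$. Then \eqref{open} defines $\mathcal Q(w)$ for every $w\in\Z^d$ with $wg\in\cR$. It is always nonnegative, being either zero or a squared norm. So we may sum it over all such $w$.

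\medskip
\textbf{Step 4: summation along lines.} The lattice $\Z^dga$ has $O(J^{2d})$ points of length $O(J^2)$. By \eqref{hk}, each progression $w+\Z k$ with $wg\in\cR$ accounts for at least $J$ of them. Hence the $w\in\Z^d$ with $wg\in\cR$ lie in $O(J^{2d-1})$ such progressions. For each one, the $j\in\R$ with $(w+jk)g\in\cR$ form an interval $\mathcal J$ of length $O(J)$.

Write $(w+jk)g=S\sigma(x,1)$, so that $1\leq\sigma\leq2$ on $\mathcal J$. By \eqref{hk}, $\sigma$ is an affine function of $j$ with slope $\asymp1/J$, and $\sigma x_1/\theta$ is an affine function of $\sigma$ with bounded coefficients. Therefore
\[
\vartheta(w+jk)=\tau_0\big(\alpha_1\sigma^{-1}+\alpha_2\sigma^{-2}\big),\qquad\alpha_1=1+O(J^{-1/2}),\quad\alpha_2\ll J^{-1/2},
\]
with $\alpha_1,\alpha_2$ independent of $j$. For $0<|\ell|\leq H$, the phase $\ell\vartheta(w+jk)$ thus satisfies the derivative conditions of Lemma \ref{vdc} to any fixed order, with $J^{1/4}\leq\tau=|\ell|\tau_0\leq2J^{1/2}$.

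By \eqref{param} we can write $L=L_1\cdots L_M$ with pairwise coprime $L_i\leq J^{1/2}$ and $M=\lfloor4A\rfloor+1$, allowing $L_i=1$. We group the factors $A_{\ell,p}(w+jk)$ accordingly and apply Lemma \ref{vdc} with $\beta=1/(4M+4)$. Estimating the terms $\ell=\ell'$ in \eqref{open} trivially, we obtain
\[
\sum_{j\in\mathcal J}\mathcal Q(w+jk)\ll\Big(\frac JH+J^{1-\beta2^{-M}}\Big)\|\Phi(g)\|^2.
\]
Summing over the progressions and using \eqref{EQ} gives \eqref{goal} with $\delta_1=\beta2^{-M}$.
\end{proof}

\section{Proof of the main results}\label{final}

\begin{proof}[Proof of Proposition \ref{main}]
In \eqref{inner2} we replace $\varphi_{f,\iota F}(b)$ by $\varphi_{f,\iota F}(bn'(x))$, where $|x|_\infty\leq\theta$. By Cauchy--Schwarz, \eqref{inner1}, \eqref{mass1} and \eqref{invariant}, the error is $O(J^{-1}(\Delta\dim\cV)^{1/2})$. The central character of $\pi$ is unitary, so the new integrand is $\cN(b)E(sbn'(x))$.

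We average over $x$. By \eqref{coord} and \eqref{Stheta}, the resulting measure satisfies
\[
\theta^{-r}\,d^\times s\,db\,dx\asymp J^{-2d}\,dg.
\]
Cauchy--Schwarz, \eqref{Nbound} and Proposition \ref{Ebound} now give
\[
\frac\Delta X\Big|\sum_{n\in I,\ (n,L)=1}\overline{\lambda(n)}K(n)\Big|\ll J^{-\delta_1/2}(\Delta\dim\cV)^{1/2}.
\]
Since $\dim\cV\leq X^{o(1)}\Delta$ by Lemma \ref{howe}, we may take $\delta_0=\delta_1/3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
We may assume that $N$ is large and $\eps\leq1/D$. Put $\eta=\eps/(40d^2)$, $J=N^{4\eta}$ and $A=1/(4\eta)$. Multiply $q_1$ by distinct primes $p\leq N^\eta$ with $p\nmid q_1\fc$, setting $K_p=1$ for these, until we reach an integer $L$ with
\[
N^{1/D-\eps/r}\leq L\leq N^{1/D-\eps/r+\eta}.
\]
Then $q_0\leq L^r$ and $L^D\leq N^{1-\eps}$. As $J^{5d^2}=N^{\eps/2}$, the conditions \eqref{param} hold for all $N^{1-\eps/2}\leq X\leq N$.

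By multiplicativity, the sum in the theorem equals
\[
\sum_{n_1\mid L^\infty}\lambda(n_1)\sum_{\substack{n\leq N/n_1\\(n,L)=1}}\lambda(n)K(n_1n).
\]
The inner sum is trivially $O(N/n_1)$. It is also $O(N^{1-\delta_2})$ for some $\delta_2=\delta_2(d,\eps)>0$. To see this, estimate the terms $n\leq N^{1-\eps/2}$ trivially, and apply Proposition \ref{main} to the function $\overline{K(n_1n)}$ on dyadic intervals. Combining the two bounds, the inner sum is $O(N^{1-\delta_2/4}n_1^{-3/4})$. Finally, $\lambda(n_1)\ll n_1^{1/2}$ by Lemma \ref{mass}, and $\sum_{n_1\mid L^\infty}n_1^{-1/4}=N^{o(1)}$. The theorem follows with $\delta=\delta_2/5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By hypothesis, some product $q_1$ of the prime powers in question satisfies $q^{1/d}\leq q_1\leq q^{1/d+\eta}$. Put $q_0=q/q_1$. Then $\chi$ is the product of a character modulo $q_0$ and characters modulo the $p^k\,\|\,q_1$. Since $N\geq q^{r/2+\eps}\geq q$, there is $\eps_1=\eps_1(d,\eps)>0$ with
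\[
q_0\leq q^{r/d}\leq N^{2/d-\eps_1},\qquad q_1\leq N^{1/D-2\eps_1+\eta}.
\]
For $\eta$ sufficiently small, Theorem \ref{thm2} applies with $\eps_1$ in place of $\eps$.
\end{proof}

\end{document}
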